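\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\tK}{\widetilde K}
\newcommand{\tB}{\widetilde B}
\newcommand{\bT}{\mathbb T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\title[Simple modules and the Grothendieck ring]{The Grothendieck Ring Determines the Simple Modules of a Quantized Affine Algebra}
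\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantized affine algebra, global basis, real module, cluster variety}
\subjclass{17B37}

\begin{document}

\begin{abstract}
We study the Grothendieck rings of the Hernandez--Leclerc categories of level zero modules over simply-laced quantized affine algebras. Once the frozen Kirillov--Reshetikhin modules are inverted, the basis of simple modules depends only on the underlying commutative ring: every ring isomorphism preserves it up to scalars. The real simple modules are the functions that are invertible on some open torus of the spectrum. In particular, the dual canonical basis of a simply-laced maximal unipotent group is determined by the algebraic variety underlying its open cell.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we ask how much of the tensor structure of level zero representations is already contained in their Grothendieck ring. Every irreducible finite-dimensional module over a quantized affine algebra is a quotient of a tensor product of fundamental representations \cite{K}, and the latter generate the Grothendieck ring freely. The simple modules form a distinguished basis of this polynomial ring, closely related to the global basis. The known descriptions of this basis need additional data: the category itself, quiver varieties, or a quantum cluster structure. We shall prove that, in the simply-laced case, it is determined by the ring alone after finitely many elements are inverted. The argument has three parts, on leading monomials, on open tori, and on isomorphisms.

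Let $\cC$ be one of the monoidal categories recalled in \S\ref{sec:rev}, for example the category $\cC_\ell$ of Hernandez and Leclerc \cite{HL1}. Let $K$ be its complexified Grothendieck ring. Let $\tK$ be obtained from $K$ by inverting the frozen Kirillov--Reshetikhin modules; we also allow the adjunction of invertible indeterminates. The simple modules give a basis $\cB$ of $\tK$.

The first part (\S\ref{sec:gen}--\S\ref{sec:lead}) establishes the following property, which is our main tool.
\begin{itemize}
\item[(a)] For a generic linear ordering of the monomials, the truncated $q$-characters of distinct simple modules have distinct leading monomials.
\end{itemize}

The second part (\S\ref{sec:tori}) concerns the real simple modules, those whose tensor square is simple. An \emph{open torus} means a Zariski open subset isomorphic to an algebraic torus.

\begin{thmA}
An element of $K$ is a non-zero multiple of the class of a real simple module if and only if it is invertible on some open torus of $\Spec\tK$.
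\end{thmA}

The ``only if'' part is a consequence of the work of Sakamoto \cite{S}. We prove the converse, in which the torus is not assumed to be related to the category or to its cluster structure.

In the third part (\S\ref{sec:tri}--\S\ref{sec:main}) we pass from real modules to all simple modules and obtain the main result.

\begin{thmB}
Let $\cC_1$ and $\cC_2$ be two such categories, possibly attached to different Lie algebras. Every isomorphism of $\C$-algebras $\tK_1\to\tK_2$ sends each element of $\cB_1$ to a scalar multiple of an element of $\cB_2$. After composition with an automorphism of $\tK_1$ that is diagonal in $\cB_1$, it maps $\cB_1$ onto $\cB_2$.
\end{thmB}

Thus all the multiplicities in tensor products of simple modules are invariants of the affine variety $\Spec\tK$. The isomorphism is not required to preserve a grading, a Poisson bracket, positivity or a cluster. Among the consequences (see \S\ref{sec:cons}), every automorphism of the open cell of a simply-laced maximal unipotent group of rank at least three permutes the localized dual canonical basis up to scalars.

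The closest earlier results are the following. Qin \cite{Q} characterized $\cB$ by a triangularity property in every seed obtained by mutations. Hence isomorphisms respecting the cluster structures preserve $\cB$. The case of the twist automorphism of a unipotent cell is due to Kimura and Oya \cite{KO}. Keel and Yu \cite{KY} constructed theta functions from an affine log Calabi--Yau variety without reference to seeds, and the analogue of (a) for theta functions is proved in \cite{CMMM}. The theta basis differs from $\cB$ in general. Bases with property (a) are not unique in general \cite{BL}, so Theorem B needs a further argument.

Hernandez and Leclerc conjectured that every real simple module is a cluster monomial. Sakamoto \cite{S} proved this for the categories of acyclic type. We do not prove the general conjecture. Theorem A turns it into a question about the variety $\Spec\tK$ (Corollary \ref{cor:HL}), and Theorem B holds whatever the answer is. We do not treat the non-simply-laced types.

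The sections are arranged as follows. After a review in \S\ref{sec:rev}, we show in \S\ref{sec:gen} that the index of a generic kernel over a Jacobian algebra is determined by any vertex of its polytope of submodules, suitably translated. The proof uses Chern classes. In \S\ref{sec:lead} we deduce (a) by means of vanishing cycles on graded quiver varieties, and in \S\ref{sec:tori} we prove Theorem A. In \S\ref{sec:tri} we prove a triangularity property with respect to an arbitrary open torus. It rests on the fact that multiplication operators on the quantum Grothendieck ring are normal. Theorem B is proved in \S\ref{sec:main}, and the last section contains its consequences and the remaining conjecture.

\section{Review on Grothendieck rings}\label{sec:rev}

\subsection{The categories}
Let $\mathfrak g$ be a simple Lie algebra of type $ADE$ with Dynkin diagram $I$. We write $i\sim j$ for adjacent vertices. We consider finite-dimensional type 1 modules over $U'_q(\widehat{\mathfrak g})$ with $q$ generic. For a monomial $m$ in the variables $Y_{i,p}=Y_{i,q^p}$, let $L(m)$ be the simple module with highest monomial $m$. The $L(Y_{i,p})$ are the fundamental representations.

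Let $\cC$ be one of the monoidal categories $\cC^{[a,b]}$ of \cite{KKOP1}, attached to a finite interval of an admissible sequence. We assume that every $i\in I$ occurs at least twice in the interval. Then there are functions $\eta,\xi\colon I\to\Z$ with $|\eta_i-\eta_j|=|\xi_i-\xi_j|=1$ for $i\sim j$ and $\xi_i-\eta_i\in2\Z_{>0}$, such that the simple objects of $\cC$ are the $L(m)$ with $m$ a monomial in the $Y_{i,p}$ indexed by
\[
\Sigma=\{(i,p)\,;\ \eta_i\le p\le\xi_i,\ p\equiv\xi_i \bmod 2\}.
\]
The ring $K=\C\otimes K(\cC)$ is the polynomial ring in the classes $[L(Y_{i,p})]$, $(i,p)\in\Sigma$.

\subsection{Truncated characters}
We refer to \cite{HL1,HL3,KKOP1} for this subsection. Set
\[
\Gamma_0=\{(i,r)\,;\ \eta_i<r<\xi_i,\ r\not\equiv\xi_i\bmod2\},\qquad
A_{i,r}=Y_{i,r-1}Y_{i,r+1}\prod_{j\sim i}Y_{j,r}^{-1}.
\]
For $n\in\Z^{\Gamma_0}$ write $A^{-n}=\prod_kA_k^{-n_k}$. The truncated character $\chi(L(m))$ is the sum of the terms of the $q$-character of the form $mA^{-n}$, $n\in\Z_{\ge0}^{\Gamma_0}$. The monomial $m$ occurs once. The map $\chi$ is an injective ring homomorphism, by which we regard $K$ as a ring of Laurent polynomials. By \cite{FM},
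\begin{equation}\label{eq:fund}
\chi(L(Y_{i,p}))\in Y_{i,p}+\Z[Y_{j,s}^{\pm1}\,;\,s>p].
\end{equation}

Set $z_{i,p}=Y_{i,p}Y_{i,p+2}\cdots Y_{i,\xi_i}$ and $F_i=z_{i,\eta_i}$. One has $\chi(L(z_{i,p}))=z_{i,p}$, and $L(F_i)\otimes L$ is simple for every simple $L$ in $\cC$. Fix $\nu\ge0$ and define
\[
\tK=K[F_i^{-1}\,;\,i\in I][u_1^{\pm1},\dots,u_\nu^{\pm1}].
\]
The products of a class $[L]$ and a Laurent monomial in the $F_i$ and $u_j$ form a basis $\cB$ of $\tK$.

We give $z_{i,r+1}$ the label $k=(i,r)\in\Gamma_0$, and we let $D$ consist of $\Gamma_0$ and of labels for the $F_i$ and $u_j$. Thus $\tK$ lies in the ring of Laurent polynomials with basis $z^v$, $v\in\Z^D$. Define $\tB\colon\Z^{\Gamma_0}\to\Z^D$ by $A^{-n}=z^{\tB n}$. Since $A_{i,r}$ is $Y_{i,r-1}$ times a monomial in the $Y_{j,s}$ with $s\ge r$, the map $\tB$ is injective with torsion-free cokernel.

Let $\Gamma$ be the quiver on $\Gamma_0$ with the arrows
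\[
\varepsilon\colon(i,r)\to(i,r+2),\qquad \rho\colon(i,r)\to(j,r-1)\quad(j\sim i).
\]
It is connected. The $\Gamma_0$-part of $\tB$ is the skew-symmetric matrix $B$ given by
\begin{equation}\label{eq:B}
(Bn)_l=\sum_{k\to l}n_k-\sum_{l\to k}n_k .
\end{equation}
The ring $\tK$ is the cluster algebra with initial seed $(z,\tB)$ and invertible frozen variables $F_i$, $u_j$. The classes
\[
z'_{i,p}=[L(Y_{i,\eta_i}Y_{i,\eta_i+2}\cdots Y_{i,p})]\qquad((i,p)\in\Sigma)
\]
form, with the $u_j$, another cluster. For $p<\xi_i$ the highest monomial of $z'_{i,p}$ is $F_i/z_{i,p+2}$.

\subsection{The quantum Grothendieck ring}
Let $K_t^0$ be the quantum Grothendieck ring of the category generated by all the $L(Y_{i,p})$ with $p\equiv\xi_i\bmod2$. It is a $\Z[t^{\pm1}]$-algebra with a basis $\{[L]_t\}$ indexed by the simple modules. Our $t$ is the parameter $q^{1/2}$ of \cite{KKOP2}. We shall use three properties.
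\begin{itemize}
\item[(Q1)] The structure constants lie in $\Z_{\ge0}[t^{\pm1}]$, and at $t=1$ they give the multiplicities in tensor products (\cite{N2,VV1}, see also \cite{HL2}).
\item[(Q2)] There is a ring anti-involution, called bar, which sends $t$ to $t^{-1}$ and fixes every $[L]_t$.
\item[(Q3)] (\cite{KKOP2}) The algebra $\mathbb Q(t)\otimes K_t^0$ has a symmetric bilinear form and an automorphism $x\mapsto x^\sharp$ such that
\[
(xy,y')=(y,y'x^\sharp),\qquad ([L]_t,[L']_t)\in\delta_{L,L'}+t\Z[[t]].
\]
\end{itemize}
The opposite algebra has the same three properties.

By (Q1), a product of basis elements which is a basis element at $t=1$ is a power of $t$ times a basis element. Hence the simple objects of $\cC$ span a subalgebra of $K_t^0$ in which the $F_i$ are normal. Inverting them and adjoining central $u_j^{\pm1}$, we get an algebra $\tK_t$. It has a bar-invariant basis lifting $\cB$ and satisfying (Q1). We denote this basis again by $\cB$.

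\section{Generic kernels}\label{sec:gen}

In this section $\Lambda$ is a finite-dimensional Jacobian algebra of a quiver $\Gamma$ with a potential, and $B$ is given by \eqref{eq:B}. Generic presentations were introduced by Derksen and Fei \cite{DF}; see \cite{P} for their relation to cluster algebras and \cite{HL3} for the generic kernels attached to $q$-characters.

\subsection{Injective complexes}
Let $I_k$ be the indecomposable injective module at $k$, so that $\Hom(S,I_k)=S_k^*$. The class $[J]\in\Z^{\Gamma_0}$ of an injective or projective module is its vector of multiplicities. We write $\la\,,\ra$ for the standard pairing, and
\[
E(S,N)=\dim\Ext^1(S,N)-\dim\Hom(S,N).
\]
For two modules $S$, $N$ there is a standard complex $C^\bullet(S,N)$ (see \cite{G}) with
\begin{gather*}
C^0=C^3=\bigoplus_k\Hom_\C(S_k,N_k),\\
C^1=\bigoplus_{k\to l}\Hom_\C(S_k,N_l),\qquad
C^2=\bigoplus_{k\to l}\Hom_\C(S_l,N_k).
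\end{gather*}
Its middle differential is the linearization of the relations. One has $H^0=\Hom(S,N)$ and $H^1=\Ext^1(S,N)$, and $C^\bullet(S,N)$ is dual to $C^{3-\bullet}(N,S)$. Taking Euler characteristics, we obtain
\begin{equation}\label{eq:euler}
E(N',N)-E(N,N')=\la Bn',n\ra
\end{equation}
for modules $N$, $N'$ with dimension vectors $n$, $n'$.

The \emph{index} of a homomorphism $p\colon I^0\to I^1$ of injective modules is $g=[I^1]-[I^0]$.

\begin{lemma}\label{lem:J}
Let $p$ have index $g$ and kernel $M$, and let $N\subset M$ be a submodule with dimension vector $n$. Then there is a complex of injective modules $J^0\to J^1\to J^2$ with the following properties.
\begin{itemize}
\item[(i)] $\Ker(J^0\to J^1)\simeq M/N$.
\item[(ii)] The cokernel of $\Hom(S,J^1)\to\Hom(S,J^2)$ is $\Hom(N,S)^*$, functorially in $S$.
\item[(iii)] $[J^1]-[J^0]-[J^2]=g+Bn$.
\end{itemize}
\end{lemma}

\begin{proof}
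We can write $C^\bullet(S,N)=\Hom(S,\mathbb I^\bullet)$ for a complex $\mathbb I^\bullet$ of injective modules with $[\mathbb I^0]=[\mathbb I^3]$ and $[\mathbb I^2]-[\mathbb I^1]=Bn$. Taking $S=\Lambda$ gives $H^0(\mathbb I^\bullet)=N$ and $H^1(\mathbb I^\bullet)=0$. The inclusion $N\subset M$ extends to a morphism from $\mathbb I^\bullet$ to the complex $I^0\to I^1$. Its cone is
\[
\mathbb I^0\to I^0\oplus\mathbb I^1\to I^1\oplus\mathbb I^2\to\mathbb I^3.
\]
The first arrow is injective and hence split. Let $J^0$ be its cokernel, and let $J^1$, $J^2$ be the last two terms. The long exact sequence of the cone gives (i), the equality $H^3(C^\bullet(S,N))=\Hom(N,S)^*$ gives (ii), and (iii) is clear.
\end{proof}

\subsection{Extremal submodules}
We call $p\in\Hom(I^0,I^1)$ \emph{generic} if every dimension vector of a submodule of $\Ker p$ also occurs in $\Ker p'$ for all $p'\in\Hom(I^0,I^1)$. Since Grassmannians are projective, the generic $p$ form a dense open set.

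Let $\theta$ be a real linear form on dimension vectors. The submodules of $M$ on which $\theta$ attains its maximum are closed under sum and intersection. Let $N_\theta\subset N_\theta^+$ be the smallest and the largest of them. Each is the only submodule of $M$ with its dimension vector. Moreover:
\begin{itemize}
\item $\theta>0$ on the non-zero quotients of $N_\theta$;
\item $\theta\le0$ on the submodules of $M/N_\theta$;
\item $\theta<0$ on the non-zero submodules of $M/N_\theta^+$.
\end{itemize}
A module $S$ is \emph{semistable} if $\theta(S)=0$ and $\theta\le0$ on its submodules. Then $N_\theta^+/N_\theta$ is semistable, and
\begin{equation}\label{eq:hom0}
\Hom(N_\theta,M/N^+_\theta)=0,\qquad \Hom(N_\theta,S)=0\ \text{ for $S$ semistable.}
\end{equation}

For a module $S$ with dimension vector $c$, set
\[
\delta(S)=\dim_S\Rep_c(\Lambda)-\sum_kc_k^2,
\]
where $\dim_S$ is the local dimension of the variety of representations at $S$.

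\begin{lemma}\label{lem:dim}
Let $p$ be generic with index $g$ and kernel $M$. Let $n$ and $c$ be the dimension vectors of $N_\theta$ and $S=N_\theta^+/N_\theta$. Then $\delta(S)\ge\la g+Bn,c\ra$.
\end{lemma}

\begin{proof}
Write $N=N_\theta$, $N^+=N_\theta^+$ and $n^+=n+c$. Let $R$ be the variety of module structures on $\bigoplus\C^{n_k^+}$ preserving $\bigoplus\C^{n_k}$. Let $P$ be the corresponding parabolic group, of dimension $\sum(n_k^+n_k+c_k^2)$.

For each generic $p'$, the kernel has exactly one flag of submodules with dimension vectors $n$, $n^+$. The variety of such $p'$ with their flags maps properly and bijectively onto an open subset of $\Hom(I^0,I^1)$. Adding a basis adapted to the flag, we get an irreducible variety of dimension $\dim\Hom(I^0,I^1)+\dim P$ which maps to $R$. A point of a fibre consists of an embedding of a fixed module into $I^0$ and a map $p'$ vanishing on its image. So the fibres have dimension at most $\dim\Hom(I^0,I^1)-\la g,n^+\ra$. Therefore $R$ has dimension at least $\dim P+\la g,n^+\ra$ at the point given by $N\subset N^+$.

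At this point, the tangent space of the fibre of $R\to\Rep_c(\Lambda)$ consists of cocycles in $C^1(N^+,N)$. The space of cocycles has dimension $E(N^+,N)+\sum n_k^+n_k$. With \eqref{eq:euler}, this gives
\[
\delta(S)\ge\la g,n^+\ra-E(N^+,N)=\la g,n^+\ra-E(N,N^+)+\la Bn,c\ra.
\]
By \eqref{eq:hom0}, the map $p$ embeds $\Hom(N,I^0/N^+)$ into $\Hom(N,I^1)$. Hence
\[
E(N,N^+)=\dim\Hom(N,I^0/N^+)-\dim\Hom(N,I^0)\le\la g,n\ra ,
\]
and the lemma follows.
\end{proof}

\subsection{Crossing a wall}
For $i=1,2$, let $p_i$ be a generic homomorphism of injective modules, with index $g_i$ and kernel $M_i$. Let $n_i$ be the dimension vector of $N_i=N_\theta(M_i)$, and set $S_i=N^+_\theta(M_i)/N_i$.

\begin{lemma}\label{lem:wall}
If $g_1+Bn_1=g_2+Bn_2$, then $S_1$ and $S_2$ have the same dimension vector.
\end{lemma}

\begin{proof}
Let $v=g_i+Bn_i$, and let $c$ be the dimension vector of $S_1$. By symmetry it is enough to find a submodule of $S_2$ with dimension vector $c$. Let $J_i^\bullet$ be the complex of Lemma \ref{lem:J} for $N_i\subset M_i$. Adding contractible summands in degrees $0$ and $1$, we may assume $J_1^0=J_2^0=J^0$.

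Consider the pairs $(S,\varphi)$, where $S$ is semistable with dimension vector $c$ and $\varphi\colon S\to J^0$ is a homomorphism whose kernel contains no non-zero semistable submodule. These are the stable framed modules for a small perturbation of $\theta$, for which stability and semistability coincide (cf.\ \cite{ER}). Since $\Lambda$ is finite-dimensional, they have a projective fine moduli space $\mathcal F$ by \cite{Ki}.

For an injective module $J$, the spaces $\Hom(S,J)$ form a vector bundle $\mathcal H(J)$ on $\mathcal F$ which depends only on $[J]$. By Lemma \ref{lem:J}\,(ii) and \eqref{eq:hom0}, the map $\mathcal H(J_i^1)\to\mathcal H(J_i^2)$ is surjective. Let $\mathcal K_i$ be its kernel. Since $[J_i^1]-[J_i^2]=v+[J^0]$, the bundles $\mathcal K_1$ and $\mathcal K_2$ have the same Chern classes and the same rank
\[
r=\la v+[J^0],c\ra .
\]

The composite $S\to J^0\to J_i^1$ is a section $\sigma_i$ of $\mathcal K_i$. It vanishes exactly when $\varphi$ maps $S$ into $M_i/N_i$. In that case $\theta$ is both $\ge0$ and $\le0$ on the image. So the kernel of $\varphi$ is semistable, and hence zero, and the image lies in $S_i$. Thus the zeros of $\sigma_i$ correspond to the submodules of $S_i$ with dimension vector $c$.

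In particular $\sigma_1$ has exactly one zero $y$. By Lemma \ref{lem:dim},
\[
\dim_y\mathcal F=\delta(S_1)+\la[J^0],c\ra\ge r .
\]
As the zero is isolated, there is an irreducible component $Z\ni y$ of dimension exactly $r$, and $\int_Zc_r(\mathcal K_1)>0$ by \cite[Proposition 14.1]{F}. Hence $\int_Zc_r(\mathcal K_2)>0$, and $\sigma_2$ has a zero.
\end{proof}

\begin{lemma}\label{lem:end}
Let $m_i$ be the dimension vector of $M_i$. If $g_1+Bm_1=g_2+Bm_2$, then $m_1=m_2$.
\end{lemma}

\begin{proof}
Let $v=g_i+Bm_i$, and apply Lemma \ref{lem:J} to $N=M_i$. Then $J_i^0\to J_i^1$ is a split injection. Applying the inverse Nakayama functor to $J_i^1/J_i^0\to J_i^2$, we get a projective presentation $d_i\colon P^1\to P^0$ of $M_i$ with $[P^1]-[P^0]=v$. After adding contractible summands, $P^0$ and $P^1$ do not depend on $i$.

Let $Y$ be the variety of pairs $(d,U)$, where $U\subset P^0$ is a submodule with quotient of dimension vector $m_1$, and $d\in\Hom(P^1,U)$. Its dimension at $(d_1,\operatorname{Im}d_1)$ is
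\[
\dim\Hom(P^1,P^0)+\delta(M_1)-\la v,m_1\ra .
\]
Lemma \ref{lem:dim} with $\theta=0$ gives $\delta(M_1)\ge\la g_1,m_1\ra=\la v,m_1\ra$. The projection $Y\to\Hom(P^1,P^0)$ is proper, and its fibre over $d_1$ is one point. Hence it is surjective, and $M_2$ has a quotient with dimension vector $m_1$. We conclude by symmetry.
\end{proof}

\begin{theorem}\label{th:vertex}
If $g_1+Bn_1=g_2+Bn_2$, then $n_1=n_2$ and $g_1=g_2$.
\end{theorem}

\begin{proof}
For $s\ge0$ set $\theta_s=\theta+s\dim_\C$, and let $n_i(s)$ be the dimension vector of $N_{\theta_s}(M_i)$. This is a left continuous step function, whose jump at $s$ is the dimension vector of $N^+_{\theta_s}(M_i)/N_{\theta_s}(M_i)$. By Lemma \ref{lem:wall} and induction on the jumps, $n_1(s)-n_2(s)$ is constant. For large $s$ we have $n_i(s)=m_i$, and Lemma \ref{lem:end} shows that the constant is $0$.
\end{proof}

\section{Leading monomials}\label{sec:lead}

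\subsection{Graded quiver varieties}
Fix $m=\prod Y_{i,p}^{w_{i,p}}$ and vector spaces $W_{i,p}$ of dimension $w_{i,p}$. For $n\in\Z_{\ge0}^{\Gamma_0}$ let $V=\bigoplus_{k\in\Gamma_0}V_k$ have dimension vector $n$. Consider linear maps
\[
\rho\colon V_{i,r}\to V_{j,r-1},\qquad
\alpha\colon W_{i,p}\to V_{i,p-1},\qquad
\beta\colon V_{i,p+1}\to W_{i,p},
\]
such that $\mu=\sum\pm\rho\rho+\alpha\beta\colon V_{i,r}\to V_{i,r-2}$ vanishes. They are \emph{stable} if $\Ker\beta$ contains no non-zero graded $\rho$-invariant subspace. On the stable locus $\mu$ is a submersion, and the quotient $\fM(n)$ of the stable solutions by $\prod GL(V_k)$ is smooth.

The maps $\beta\omega\alpha$, where $\omega$ runs over the paths in the arrows $\rho$, define a projective morphism $\pi\colon\fM(n)\to\mathbb E$ to a vector space independent of $n$. By stability, $\pi^{-1}(0)$ is the locus $\alpha=0$. We use the following result of Nakajima (\cite{N1,N2}, \cite[\S3]{N3}).
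\begin{itemize}
\item[(N)] There are simple perverse sheaves $\mathcal P_{m'}$ on $\mathbb E$, indexed by finitely many dominant monomials $m'=mA^{-n'}$, such that each $\pi_*\C_{\fM(n)}$ is a direct sum of their shifts. The sheaf $\mathcal P_m$ is the skyscraper at $0$. The total multiplicity of $\mathcal P_{m'}$ in $\pi_*\C_{\fM(n)}$ is the coefficient of $mA^{-n}$ in $\chi(L(m'))$.
\end{itemize}

\subsection{Critical points}
The use of a generic linear form on $\mathbb E$ goes back to the Fourier transform in \cite{N3}; for the critical loci below, compare \cite{VV2}.

Let $\Lambda$ be the Jacobian algebra of $\Gamma$ with the potential $\sum\pm\varepsilon\rho\rho$, the signs being those of $\mu$. Its relations show that a path containing $\varepsilon$ is either zero or, up to sign, a path in $\rho$ followed by a power of $\varepsilon$. Hence $\Lambda$ is finite-dimensional. Set
\[
I^0=\bigoplus_{p<\xi_i}W_{i,p}\otimes I_{(i,p+1)},\qquad
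I^1=\bigoplus_{p>\eta_i}W_{i,p}\otimes I_{(i,p-1)}.
\]
The exponent of $z_{i,r+1}$ in $m$ is $w_{i,r+1}-w_{i,r-1}$. So $[I^1]-[I^0]$ is the $\Gamma_0$-part of the exponent of $m$.

For a $\Lambda$-module $V$, a homomorphism $V\to I^0$ is the same as a family of linear maps $\beta$ as above. A homomorphism $V\to I^1$ is the same as a family of linear maps $V_{i,p-1}\to W_{i,p}$. Write a linear form on $\mathbb E$ as $\gamma=\sum_\omega\operatorname{tr}(\gamma_\omega\beta\omega\alpha)$. Let $p_\gamma\colon I^0\to I^1$ be the homomorphism that sends $\beta$ to
\begin{equation}\label{eq:rel}
\beta\varepsilon+\sum_\omega\gamma_\omega\beta\omega\colon V_{i,p-1}\to W_{i,p}.
\end{equation}

\begin{lemma}\label{lem:crit}
\begin{itemize}
\item[(i)] For general $\gamma$, the homomorphism $p_\gamma$ is generic.
\item[(ii)] The critical points of $\gamma\circ\pi$ on $\fM(n)$ which lie in $\pi^{-1}(0)$ correspond bijectively to the submodules of $\Ker p_\gamma$ with dimension vector $n$.
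\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the map $\Aut(I^1)\times\mathbb E^*\to\Hom(I^0,I^1)$, $(a,\gamma)\mapsto ap_\gamma$, at the point $(1,0)$. The variations of $a$ give all the paths ending with $\varepsilon$, and those of $\gamma$ give all the paths in $\rho$. So the differential is surjective and the map is dominant.

(ii) A point is critical if and only if there is a Lagrange multiplier $\varepsilon\colon V_{i,r-2}\to V_{i,r}$, necessarily unique, for which $\gamma\circ\pi+\operatorname{tr}(\varepsilon\mu)$ is stationary. At $\alpha=0$ the derivative in $\beta$ vanishes. The derivative in $\rho$ and the equation $\mu=0$ say that $V$ is a $\Lambda$-module. The derivative in $\alpha$ says that \eqref{eq:rel} vanishes. Thus $\beta$ defines a homomorphism $V\to\Ker p_\gamma$, which is injective by stability.

Conversely, a submodule of $\Ker p_\gamma$ gives a solution of these equations. The largest $\rho$-invariant subspace of $\Ker\beta$ is $\varepsilon$-invariant, by the relations of $\Lambda$ and the vanishing of \eqref{eq:rel}. Hence it is zero, and the solution is stable.
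\end{proof}

\subsection{Separation of simple modules}
Let $x$ be a real linear form on $\Z^D$. For $0\ne h\in\tK$, let $\deg_xh$ be the maximum of $x$ on the exponents of $h$. If $x$ is injective, the exponent at which it is attained is the \emph{leading exponent} of $h$.

\begin{theorem}\label{th:lead}
If $x$ is injective, the elements of $\cB$ have distinct leading exponents. For arbitrary $x$, and any non-zero finite sum $\sum c_bb$ with $b\in\cB$,
\begin{equation}\label{eq:val}
\deg_x\Bigl(\sum c_bb\Bigr)=\max\{\deg_xb\,;\,c_b\ne0\}.
\end{equation}
\end{theorem}

\begin{proof}
The second assertion follows from the first by continuity in $x$. For the first it is enough to consider the classes $[L(m)]$. We identify $m$ with its exponent in $\Z^D$, and we set $\theta=x\circ\tB$.

Take a general $\gamma$, and let $\phi$ denote the vanishing cycle functor. Let $c_{m'}\ge0$ be the total dimension of the stalk of $\phi_\gamma\mathcal P_{m'}$ at $0$. Then $c_m=1$. Set
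\[
X_m=\sum_{m'}c_{m'}\chi(L(m')).
\]
Vanishing cycles commute with proper direct images. Hence, by (N), the coefficient of $mA^{-n}$ in $X_m$ is
\begin{equation}\label{eq:coef}
\dim H^*\bigl(\pi^{-1}(0),\phi_{\gamma\circ\pi}\C_{\fM(n)}\bigr).
\end{equation}
By Lemma \ref{lem:crit}, this is zero unless $\Ker p_\gamma$ has a submodule with dimension vector $n$.

Now let $n(m)$ be the dimension vector of $N_\theta(\Ker p_\gamma)$. For $n=n(m)$ there is exactly one critical point in $\pi^{-1}(0)$. Near it, the critical locus lies in the zero set of $\gamma\circ\pi$, and hence in $\pi^{-1}(0)$ by Bertini's theorem. So the critical point is isolated, and \eqref{eq:coef} is its Milnor number, which is positive. The leading exponent of $X_m$ is therefore
\[
v(m)=m+\tB\,n(m).
\]
If $v(m_1)=v(m_2)$, then Theorem \ref{th:vertex}, applied to the $\Gamma_0$-parts, gives $n(m_1)=n(m_2)$. Hence $m_1=m_2$.

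It remains to show that $v(m)$ is the leading exponent of $L(m)$. By induction we may assume this for the dominant monomials $m'=mA^{-n'}$ with $n'\ne0$. All the coefficients in the definition of $X_m$ are non-negative. So $v(m)$ is the leading exponent of some $L(m')$ occurring in $X_m$. If $m'\ne m$, we would have $v(m')=v(m)$, which is impossible.
\end{proof}

\section{Open tori}\label{sec:tori}

Let $T\subset\Spec\tK$ be an open torus. The elements of $\tK$ are Laurent polynomials on $T$. So $\deg_yh$ is defined for every cocharacter $y$ of $T$.

\begin{proposition}\label{prop:valT}
Formula \eqref{eq:val} holds with $x$ replaced by any cocharacter $y$ of $T$.
\end{proposition}

\begin{proof}
Consider the volume form $\Omega=\bigwedge_{j\in D}d\log z_j$. By \eqref{eq:fund} we have $\bigwedge d[L(Y_{i,p})]=\bigwedge dY_{i,p}$, and the product of all the $Y_{i,p}$ is $\prod F_i$. Hence
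\[
\Omega=\pm\Bigl(\prod F_i\Bigr)^{-1}\bigwedge d[L(Y_{i,p})]\wedge\bigwedge d\log u_j .
\]
This form is regular and nowhere zero on $\Spec\tK$.

The invariant volume form of a torus has order at least $-1$ along every divisorial valuation, with equality exactly for the toric valuations (see \cite[\S1]{GHK}). On $T$, the form $\Omega$ is a multiple of the invariant form by a constant and a character. Since its order along every toric divisor of $T$ is at least $-1$, the character is trivial. So $\Omega$ has order $-1$ along these divisors, and their valuations are toric for the coordinates $z$ too. In other words $\deg_y=\deg_x$ for some $x$, and Theorem \ref{th:lead} applies.
\end{proof}

\begin{theorem}\label{th:tori}
Every $h\in\tK$ which is invertible on $T$ is a scalar multiple of an element of $\cB$.
\end{theorem}

\begin{proof}
Write $h=\sum c_bb$, and assume $c_b\ne0$. Then $\deg_yb\le\deg_yh$ for all cocharacters $y$. On $T$ the function $h$ is a monomial. Hence $b$ is a monomial with the same exponent.
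\end{proof}

\begin{proof}[Proof of Theorem A]
Let $h\in K$ be invertible on $T$. Theorem \ref{th:tori}, applied to $h$ and $h^2$, shows that $h$ is a multiple of the class of a simple module whose square is simple.

Conversely, by \cite{S}, a real simple module is a monomial in a maximal commuting family of real prime modules. Such a family has $|\Sigma|$ members, and every element of $K$ is a Laurent polynomial in their classes. Inverting these classes gives an open torus.
\end{proof}

\section{Triangularity}\label{sec:tri}

We call a family $(f_j)_{j\in D}$ in $\cB$ a \emph{chart} if the $f_j$ with $j\notin\Gamma_0$ are invertible in $\tK$, and $\tK[f_j^{-1}\,;\,j\in D]$ is the ring of Laurent polynomials in the $f_j$. We say that $a\in\Z^D$ is \emph{non-negative} (resp.\ \emph{positive}) if its coordinates in $\Gamma_0$ are.

Fix a chart. By Theorem \ref{th:tori}, the monomials $f^a$ with non-negative $a$ belong to $\cB$; the scalar is $1$ by comparison of highest monomials. By (Q1) and (Q2), their lifts to $\tK_t$ satisfy
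\[
f^af^{a'}=t^{\lambda(a,a')}f^{a+a'}
\]
for a skew-symmetric bilinear form $\lambda$. Let $\bT$ be the quantum torus with basis $f^v$ $(v\in\Z^D)$ and this multiplication.

For $b\in\cB$ and sufficiently positive $a$, the product $f^ab$ is a combination of non-negative monomials at $t=1$. By (Q1) the same holds in $\tK_t$. Hence $\tK_t$ embeds in $\bT$, and
\[
b=\sum_vc_v(t)f^v\qquad\text{with bar-invariant }c_v\in\Z_{\ge0}[t^{\pm1}].
\]
The set of $v$ with $c_v\ne0$ is the \emph{support} of $b$.

The next proposition is an analogue, for arbitrary charts, of the triangularity in \cite{Q} and of Leclerc's conjecture proved in \cite{KKKO}. That multiplication operators are normal is an idea taken from the Schur quantization of \cite{GT}.

\begin{proposition}\label{prop:tri}
Let $b\in\cB$, let $a$ be positive, and let $\mu$ be the minimum of $\lambda(a,\cdot)$ on the support of $b$.
\begin{itemize}
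\item[(i)] The minimum is attained at a single point $v_0$, and $c_{v_0}=1$.
\item[(ii)] One has $t^{-\mu}f^ab\in b'+\sum_{b''\ne b'}t\Z_{\ge0}[t]\,b''$, where $b',b''\in\cB$ and the support of $b'$ contains $a+v_0$.
\end{itemize}
The same holds in the opposite algebra, with $-\lambda$ in place of $\lambda$.
\end{proposition}

\begin{proof}
The monomials in the $F_i$ and $u_j$ permute $\cB$ up to powers of $t$, and the assertions do not change when $f^a$ or $b$ is multiplied by one of them. So we may assume that $M=f^a$ and $b$ lie in $K_t^0$.

We order the field $\R((t))$ so that $t$ is a positive infinitesimal. By (Q3) the bilinear form is positive definite over this field. More precisely, for $y=\sum p_L[L]_t$, let $o$ be the least order of the $p_L$. Then the leading term of $(y,y)$ is $t^{2o}$ times the sum of the squares of the coefficients of $t^o$ in the $p_L$.

By (Q3) and the symmetry of the form, every $y$ satisfies
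\[
(yM^\sharp,yM^\sharp)=(MyM^\sharp,y)=(My,My).
\]
Set $y_k=M^kb$ and $N_k=(y_k,y_k)$. Then $N_k=(y_{k-1},y_kM^\sharp)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:logconv}
N_k^2\le N_{k-1}N_{k+1}.
\end{equation}
On the other hand,
\begin{equation}\label{eq:yk}
y_k=\sum_vc_v(t)\,t^{k\lambda(a,v)}f^{ka+v}.
\end{equation}
For large $k$ the $f^{ka+v}$ are distinct basis elements, so that $N_{k+1}/N_k=t^{2\mu}(1+O(t))$. By \eqref{eq:logconv} this ratio is non-decreasing in $k$. Since $N_0=1+O(t)$, we obtain
\[
N_k\le t^{2k\mu}(1+O(t))\qquad\text{for all }k\ge0.
\]
Therefore the coefficients of $t^{-k\mu}y_k$ in the basis $\cB$ lie in $\Z_{\ge0}[t]$. At most one of them has a non-zero constant term, and that term equals $1$.

Apply this to \eqref{eq:yk} with $k$ large. If $\lambda(a,v)=\mu$, then $c_v$ is a bar-invariant polynomial in $t$, hence a constant. This proves (i).

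Now take $k=1$. The monomial $f^{a+v_0}$ has coefficient $1$ in $t^{-\mu}f^ab$. By positivity it comes from a single constituent $b'$. Its coefficient in $b'$ is bar-invariant, so $b'$ occurs with coefficient $1$. This proves (ii).
\end{proof}

\section{Main theorem}\label{sec:main}

We now prove Theorem B. We identify $\tK_1$ and $\tK_2$ by the given isomorphism and write $\tK$ for this ring. It has two bases $\cB_1$, $\cB_2$ and two deformations. The symbols $z$, $z'$, $D$, $\Gamma_0$, $\tB$ and the cluster structure are those of $\cC_1$.

Call a Laurent polynomial in $z$ \emph{homogeneous} if its exponents lie in one coset of $\tB\Z^{\Gamma_0}$. The elements of $\cB_1$ are homogeneous. Hence the torus
\[
H=\Hom(\Z^D/\tB\Z^{\Gamma_0},\C^\times)
\]
acts on $\tK$ by automorphisms which are diagonal in $\cB_1$.

\begin{lemma}\label{lem:homog}
The elements of $\cB_2$ are homogeneous.
\end{lemma}

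\begin{proof}
Let $y$ be an integral linear form on $\Z^D$ vanishing on $\tB\Z^{\Gamma_0}$. It defines a grading of $\tK$. The piece of degree $c$ is the intersection of the subspaces $\{\deg_y\le c\}$ and $\{\deg_{-y}\le-c\}$. By Proposition \ref{prop:valT} for $\cC_2$, both are spanned by subsets of $\cB_2$. So each element of $\cB_2$ lies in one graded piece. The lemma follows because the cokernel of $\tB$ is torsion-free.
\end{proof}

Every cluster defines an open torus, by the Laurent phenomenon. By Theorem \ref{th:tori}, for $i=1,2$ its members are proportional to the members of a chart in $\cB_i$.

\begin{lemma}\label{lem:exch}
Fix $i$. There is an integer $\kappa\ne0$ with the following property. Let $(f,\lambda)$ be the chart in $\cB_i$ attached to a seed with exchange matrix $\tB'$, and let $k\in\Gamma_0$. Let $f_k'\in\cB_i$ be proportional to the mutated variable, whose exponents in this seed are $v$ and $v+\tB'e_k$. Then
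\[
\lambda(e_j,\tB'e_k)=\kappa\,\delta_{jk}\quad(j\in D),\qquad
f_k'=f^v+f^{v+\tB'e_k}.
\]
\end{lemma}

\begin{proof}
For $j\ne k$, the elements $f_j$ and $f_k'$ belong to a common chart, so they commute up to a power of $t$. Hence $\lambda(e_j,\tB'e_k)=0$. Proposition \ref{prop:tri}\,(i), applied to $b=f_k'$, shows that $\kappa_k=\lambda(e_k,\tB'e_k)$ is non-zero. Applying it in both the algebra and its opposite, we see that both coefficients of $f'_k$ are $1$.

The skew-symmetry of $\lambda(\tB'e_j,\tB'e_k)$ gives $\kappa_j=\kappa_k$ whenever $j$ and $k$ are joined in the quiver of the seed. This quiver is connected, so $\kappa_k$ does not depend on $k$. In the seed mutated at $k$, the corresponding number is $\lambda(v,-\tB'e_k)$. It equals $\kappa_k$ because $v_k=-1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) \emph{Normalizations.} Let $f$ be the chart in $\cB_2$ attached to the initial seed. At $t=1$ we have $f^v=\psi(v)z^v$ for a character $\psi$ of $\Z^D$. The two coefficients in Lemma \ref{lem:exch} are equal, so $\psi\in H$. After composing the isomorphism with an element of $H$, we may assume $f=z$. It remains to prove $\cB_1=\cB_2$.

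For each $i$ we have an embedding of the deformation into a quantum torus $\bT_i$ with basis $z^v$ and form $\lambda_i$. Passing to the opposite algebra if necessary, we may assume that the constant $\kappa$ of Lemma \ref{lem:exch} is positive. Substituting a suitable positive power of $t$ for $t$ in each $\bT_i$, we may assume that $\kappa$ is the same for $i=1,2$. Proposition \ref{prop:tri} remains valid after these changes.

We identify $\bT_1$ and $\bT_2$ as $\Z[t^{\pm1}]$-modules by their bases. This identifies the bar involutions. The form $\lambda_1-\lambda_2$ vanishes on $\Z^D\times\tB\Z^{\Gamma_0}$. Hence the two products of two homogeneous elements agree up to a power of $t$.

\smallskip
(2) \emph{Cluster monomials have the same lift in $\cB_1$ and $\cB_2$.} We argue by induction on the number of mutations. Assume that the two charts attached to a seed coincide in $\bT_1=\bT_2$. Their non-negative monomials are bar-invariant and agree up to powers of $t$, so they coincide too. By Lemma \ref{lem:exch}, in both algebras $f_kf_k'$ is a power of $t$ times
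\[
f^{v+e_k}+t^\kappa f^{v+e_k+\tB'e_k}.
\]
Both versions of $f_k'$ are homogeneous, and $\bT_1$ is a domain. Hence they agree up to a power of $t$. Being bar-invariant, they are equal.

\smallskip
(3) \emph{Degrees.} Let $b\in\cB_i$. Its support lies in a coset of $\tB\Z^{\Gamma_0}$, and
\[
\lambda_i(a,\tB n)=\kappa\sum_{k\in\Gamma_0}a_kn_k .
\]
By Proposition \ref{prop:tri}\,(i), this function has a single minimum on the support for every positive $a$. The minimizing point cannot vary with $a$, since a tie would then occur at some rational, and hence some integral, positive $a$. Therefore
\[
b\in z^g+\sum_{n\in\Z_{\ge0}^{\Gamma_0},\,n\ne0}\Z[t^{\pm1}]\,z^{g+\tB n}
\]
for some $g\in\Z^D$, which we call the degree of $b$.

Distinct elements of $\cB_i$ have distinct degrees. Indeed, otherwise their difference at $t=1$ would violate Proposition \ref{prop:valT} for a cocharacter $y$ with $y(\tB e_k)<0$ for all $k$. We write $b_i(g)$ for the element of degree $g$.

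\smallskip
(4) \emph{Comparison.} Let $g\in\Z^D$. The $\Gamma_0$-parts of the degrees of the mutable variables $z'_{i,p}$ are the vectors $-e_k$. So there is a cluster monomial $w$ in the cluster $z'$, of degree $h$ say, such that $a=g-h$ is positive. By (2), $w$ has the same lift in both bases.

Normalize the product $z^aw$ by a power of $t$ so that $z^g$ has coefficient $1$. By (1), the result is the same in $\bT_1$ and $\bT_2$. By positivity, its constituents have degrees in $g+\tB\Z_{\ge0}^{\Gamma_0}$. Proposition \ref{prop:tri}\,(ii) now shows that $b_1(g)$ and $b_2(g)$ exist, and that
\begin{equation}\label{eq:two}
b_1(g)+\sum_{n\ne0}p_{1,n}\,b_1(g+\tB n)=b_2(g)+\sum_{n\ne0}p_{2,n}\,b_2(g+\tB n)
\end{equation}
with $p_{i,n}\in t\Z[t]$.

Assume that $b_1(g)\ne b_2(g)$ for some $g$. Among all pairs $(g,n)$ for which the coefficients of $z^{g+\tB n}$ in $b_1(g)$ and $b_2(g)$ differ, take one with $|n|=\sum n_k$ minimal. Comparing coefficients in \eqref{eq:two} gives successively $p_{1,n'}=p_{2,n'}$ for $|n'|<|n|$. The difference of the two coefficients of $z^{g+\tB n}$ is then $p_{2,n}-p_{1,n}$. It lies in $t\Z[t]$ and is bar-invariant, so it is zero. This is a contradiction.

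Hence $b_1(g)=b_2(g)$ for all $g$. Setting $t=1$, we obtain $\cB_1=\cB_2$.
\end{proof}

\section{Consequences and the remaining conjecture}\label{sec:cons}

\begin{corollary}
The automorphism group of the variety $\Spec\tK$ is the semidirect product of the torus $H$ and the group of the automorphisms which permute $\cB$.
\end{corollary}

\begin{proof}
By Theorem B these two subgroups generate the group, which acts on the set of lines $\C b$ $(b\in\cB)$. An automorphism fixing all the lines rescales the $z_j$ and their mutations, so it belongs to $H$. Thus $H$ is normal. It meets the second subgroup trivially.
\end{proof}

Let $G$ be a simply connected simple group of type $ADE$ and of rank at least three. Let $N$ be a maximal unipotent subgroup, and let $N^\circ=N\cap B^-w_0B^-$, where $B^-$ is the opposite Borel subgroup. The dual canonical basis of $\C[N]$, multiplied by the Laurent monomials in the minors which define the complement of $N^\circ$, gives a basis of $\C[N^\circ]$.

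\begin{corollary}
Every automorphism of the algebraic variety $N^\circ$ permutes this basis up to scalars.
\end{corollary}

\begin{proof}
Take for $\cC$ the category $\cC_Q$ of a bipartite Dynkin quiver; the assumption on the rank ensures that each vertex occurs at least twice. By \cite{HL2} there is an isomorphism $K\simeq\C[N]$ which sends the simple modules to the dual canonical basis and the $F_i$ to these minors. Apply Theorem B.
\end{proof}

Finally, the conjecture of Hernandez and Leclerc takes the following form, in which no representation appears. We take $\nu=0$.

\begin{corollary}\label{cor:HL}
Every real simple module in $\cC$ is a cluster monomial if and only if every open torus of $\Spec\tK$ is the torus of a cluster.
\end{corollary}

\begin{proof}
Assume that every open torus comes from a cluster. By Theorem A, a real simple class is invertible on a cluster torus. The variables of a cluster are pairwise non-associate primes of the polynomial ring $K$ (see \cite{GLS}). Hence the class is a cluster monomial.

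Conversely, assume the conjecture, and let $T$ be an open torus. Since $\tK$ is factorial, $T$ is the locus $h\ne0$ for some $h\in K$. By Theorem A, $h$ is proportional to a cluster monomial. So $T$ contains a cluster torus $T'$. Both have unit groups of the same rank modulo constants, so no divisor of $T$ is missing from $T'$. As $T'$ is affine, $T=T'$.
\end{proof}

Whether these equivalent statements hold in general remains open.

\end{document}
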